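# A Fermionic Portal to Vector Dark Matter without an Imposed Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Fermion Portal Vector Dark Matter (FPVDM) framework of Belyaev et al., the Dark Matter (DM) is stabilised by an imposed global $U(1)$, and its couplings to the photon and $Z$ boson drive the direct detection bounds. We construct a renormalisable fermionic portal which needs no imposed symmetry and suppresses these couplings. The dark group is still $SU(2)_D$, but the vector-like mediator is a triplet and the scalars are a real triplet and a real quintuplet. We prove that every local minimum of the general potential preserves a $\mathbb Z_2$ subgroup of $SU(2)_D$, unless two particular couplings both vanish. In an open region of parameters all dark gauge bosons are massive and the lightest odd state is a real vector. It is exactly stable for any flavour structure, also in the presence of higher-dimensional operators. We show that gauge symmetry cannot achieve this with a doublet mediator, and that our scalar sector is the smallest one for a triplet. The DM has no charge radius, dipole moment, quadrupole moment or weak charge at any order. For a muon portal, the portal alone can give the observed relic density. At leading logarithmic accuracy, the coherent scattering rate is then more than five orders of magnitude below that of the doublet model with equal masses, couplings and abundance.

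## I. Introduction

The Standard Model (SM) has no particle that can account for Dark Matter (DM), and any candidate added to it must be very long-lived. In the SM itself, stability is never postulated: it follows from the gauge group and the field content. It is natural to ask the same of a dark sector.

Massive gauge bosons are good candidates in this respect. If a dark $SU(2)_D$ is broken by a scalar doublet, an accidental custodial symmetry makes the three vectors stable [1], and they interact with the SM through the Higgs portal. Belyaev et al. [2] opened a different channel by adding a Vector-Like (VL) doublet of $SU(2)_D$ which mixes with a SM fermion. Their Fermion Portal Vector DM (FPVDM) framework was first worked out for the top quark. It has since been applied to the muon [3], to gravitational waves [4] and to multilepton signals [5].

This framework has two weak points. First, the portal breaks the custodial symmetry, and a global $U(1)$ is imposed to keep the DM stable [2–4]. Ref. [2] lists the origin of this symmetry among its main open questions. It considers gauging it, which leaves a massless dark photon, and sketches a composite alternative. Second, the DM is a complex vector. It scatters coherently on nuclei through kinetic mixing and electromagnetic multipoles [2,6], and these effects dominate the Direct Detection (DD) bounds [2,3].

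Discrete remnants of a gauge group [7] have been used to stabilise $SU(2)$ vector DM in models without a fermionic portal [8–10]. The closest is that of Nomura, Okada and Yun [10], which has the same scalar multiplets as ours. There the alignment of the vacuum is assumed, the DM is complex, and the link to the SM is a dimension-five kinetic mixing. Dark parities with triplet and quintuplet scalars also appear in Ref. [11], for fermionic DM. Other routes to a stable vector use two triplets [12], a septuplet [13] or a larger gauge group [14]. Real vector DM with VL mediators has been studied in an Abelian model with an assumed parity [15].

In this paper we remove both weak points of FPVDM while keeping its gauge group and its tree-level fermion mixing. We write the most general renormalisable Lagrangian for a VL triplet and two real scalar multiplets, and we derive the stabilising parity from the minimisation of the potential. To our knowledge, this is the first fermion-mixing portal in which the $SU(2)_D$ gauge symmetry alone makes the vector DM stable, with no massless dark state.

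The paper is organised as follows. Section II presents the model, its vacuum and its spectrum. Section III compares it with the doublet model and shows that it is minimal. Section IV treats a muon portal, and section V concludes. Two appendices derive the amplitudes.

## II. The dark sector and its interactions with the SM

We denote the gauge bosons of $SU(2)_D$ by $V^a_\mu$ and its coupling by $g_D$. All SM fields are $SU(2)_D$ singlets. The scalars are a real triplet $\phi_a$ and a real quintuplet, written as a symmetric traceless matrix $S_{ab}$. The mediator $\Psi^a$ is a Dirac triplet with the SM charges of a right-handed quark or charged lepton $f_R$. Table I lists the new fields, together with the parities derived below.

| Field | SM charges | $SU(2)_D$ | Odd components | Even components |
|---|---|---|---|---|
| $V^a_\mu$ | none | **3** | $V^1,V^2$ | $V^3$ |
| $\phi_a$ | none | **3** | $\phi_1,\phi_2$ | $\phi_3$ |
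| $S_{ab}$ | none | **5** | $S_{13},S_{23}$ | $S_{aa},S_{12}$ |
| $\Psi^a$ | those of $f_R$ | **3** | $\Psi^1,\Psi^2$ | $\Psi^3$ |

*Table I. The new fields.*

With $(A_\mu)_{ac}=\epsilon_{abc}V^b_\mu$, the covariant derivatives are

$$D_\mu\phi=(\partial_\mu+g_DA_\mu)\phi,\qquad D_\mu S=\partial_\mu S+g_D[A_\mu,S],\qquad D_\mu\Psi=(D^{\rm SM}_\mu+g_DA_\mu)\Psi. \tag{2.1}$$

The scalar kinetic terms are $\frac12(D_\mu\phi)^2+\frac12{\rm tr}(D_\mu S)^2$. Since $\mathbf3\otimes\mathbf3=\mathbf1\oplus\mathbf3\oplus\mathbf5$, the general mass and Yukawa terms of $\Psi$ are

$$-\mathcal L_f=\bar\Psi^a_L\left(M\delta_{ab}+y_SS_{ab}+iy_\phi\,\epsilon_{abc}\phi_c\right)\Psi^b_R+y'_i\,\bar\Psi^a_L\phi_a f_{Ri}+{\rm h.c.}, \tag{2.2}$$

where $i$ labels the SM generations and all coefficients may be complex. The general renormalisable potential is

$$\mathcal V=\mathcal U\left(|H|^2,\phi^2,{\rm tr}\,S^2,{\rm tr}\,S^3\right)+\frac a2\,\phi^TS\phi+\frac b2\,\phi^TS^2\phi. \tag{2.3}$$

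Here $H$ is the SM Higgs doublet and $\mathcal U$ is an arbitrary polynomial of degree at most four in the fields. It includes the Higgs portal terms $\frac12|H|^2(\lambda_{H\phi}\phi^2+\lambda_{HS}\,{\rm tr}\,S^2)$.

No invariant is missing from eq. (2.3). For a traceless $3\times3$ matrix, ${\rm tr}\,S^4=\frac12({\rm tr}\,S^2)^2$. Since $S$ is symmetric, an invariant with one $\epsilon$ tensor needs three different vectors $S^k\phi$, and so has degree at least six.

### A. Dark symmetry breaking

A generic pair $(\phi,S)$ breaks all dark rotations. The potential, however, never selects such a pair.

*If $(a,b)\neq(0,0)$, then at every local minimum of $\mathcal V$ the vector $\phi$ either vanishes or is an eigenvector of $S$.*

To prove this, use a gauge rotation to set $S={\rm diag}(s_1,s_2,s_3)$, and suppose that $\phi\ne0$ is not an eigenvector. After relabelling, $s_1\neq s_2$ and $\phi_1\phi_2\neq0$. Write $(\phi_1,\phi_2)=r(\cos\vartheta,\sin\vartheta)$, so that $\sin2\vartheta\neq0$. Vary $\vartheta$ and shift $S\to S+t\,{\rm diag}(1,1,-2)$, keeping everything else fixed. The function $\mathcal U$ does not depend on $\vartheta$. Using $s_1+s_2=-s_3$, we find

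$$\mathcal V(\vartheta,t)=\mathcal V_1(t)+\frac{r^2}{2}(s_1-s_2)\,(a-bs_3+2bt)\cos^2\vartheta \tag{2.4}$$

for some function $\mathcal V_1$. Stationarity in $\vartheta$ at $t=0$ requires $a=bs_3$. Hence $b\neq0$, as otherwise $a$ would vanish too. At this point

$$\partial_\vartheta^2\mathcal V=0,\qquad \partial_\vartheta\partial_t\mathcal V=-r^2b\,(s_1-s_2)\sin2\vartheta\neq0. \tag{2.5}$$

The Hessian in the $(\vartheta,t)$ plane has a negative determinant, so the point is not a minimum. This proves the statement. Alignment results of a similar kind are known for grand unified potentials [16].

Every vacuum can therefore be brought to the form

$$\langle\phi\rangle=(0,0,v_D)^T,\qquad\langle S\rangle={\rm diag}(s_1,s_2,s_3), \tag{2.6}$$

which is invariant under the gauge rotation

$$R={\rm diag}(-1,-1,1). \tag{2.7}$$

This gives the parities of Table I. All SM fields are even, so the lightest odd particle is stable. If $v_D\neq0$ and $s_1\neq s_2$, then $R$ is the only non-trivial unbroken rotation and no dark gauge boson remains massless.

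To see that this phase occurs without tuning, consider the following member of the family (2.3):

$$\begin{aligned}\mathcal V_0={}&\lambda\left(|H|^2-\tfrac12v^2\right)^2+\frac{\lambda_\phi}{4}(\phi^2-v_D^2)^2+\frac{\lambda_S}{4}({\rm tr}\,S^2-6w^2)^2\\&+\frac\xi2\,{\rm tr}\left(S^2-\tfrac13{\rm tr}\,S^2-wS\right)^2+\frac b2\,|(S+w)\phi|^2.\end{aligned} \tag{2.8}$$

All parameters are positive, and the identity matrix is understood where needed. Each term is non-negative. The third and fourth vanish together only if $(S-2w)(S+w)=0$, and tracelessness then fixes the eigenvalues of $S$. The last term places $\phi$ in the eigenspace with eigenvalue $-w$. The global minima thus form a single gauge orbit, with

$$(s_1,s_2,s_3)=(2w,-w,-w),\qquad v_D\neq0. \tag{2.9}$$

The quartic part of $\mathcal V_0$ is strictly positive away from the origin. For nearby couplings the global minima therefore stay in a bounded set, and by continuity they lie close to this orbit. They still have $v_D\ne0$ and $s_1\neq s_2$, and they preserve $R$ by the statement above. The phase thus fills an open region of the full coupling space.

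### B. Particle spectrum of the model

#### 1. Fermions

Let $f_R$ be the combination of SM flavours selected by $y'_i$, and let $y'=(\sum_i|y'_i|^2)^{1/2}$. The even component $\Psi^3$ has the VL mass $M_3=M+y_Ss_3$ and mixes with $f_R$ through the mass term $y'v_D\bar\Psi^3_Lf_R$. This is the same mixing structure as in Ref. [2]. Neglecting the SM mass $m_f$, the heavy eigenstate $F$ is given, up to phases, by

$$\Psi^3_R=\cos\theta\,F_R-\sin\theta\,f_R,\qquad\tan\theta=\frac{y'v_D}{|M_3|},\qquad m_F=\frac{|M_3|}{\cos\theta}. \tag{2.10}$$

From here on $f$ denotes the light eigenstate. The two odd fermions have the mass matrix

$$\mathcal M=\begin{pmatrix}M+y_Ss_1&iy_\phi v_D\\-iy_\phi v_D&M+y_Ss_2\end{pmatrix}. \tag{2.11}$$

#### 2. Gauge bosons

Inserting eq. (2.6) into the kinetic terms gives a diagonal mass matrix, with

$$m_1^2=g_D^2\left[v_D^2+2(s_2-s_3)^2\right],\quad m_2^2=g_D^2\left[v_D^2+2(s_1-s_3)^2\right],\quad m_3^2=2g_D^2(s_1-s_2)^2. \tag{2.12}$$

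The two odd vectors are split at tree level, by $m_2^2-m_1^2=-6g_D^2s_3(s_1-s_2)$. In the vacuum (2.9),

$$m_1=g_Dv_D,\qquad m_2=g_D\sqrt{v_D^2+18w^2},\qquad m_3=\sqrt{18}\,g_Dw. \tag{2.13}$$

The DM candidate is the real vector $V\equiv V^1$, with mass $m_V\equiv m_1$. Its gauge interaction is $ig_DV_\mu(\bar\Psi^3\gamma^\mu\Psi^2-\bar\Psi^2\gamma^\mu\Psi^3)$. Writing $\psi$ for $\Psi^2$ with a suitable phase, eq. (2.10) gives the portal

$$\mathcal L\supset g_P\,V_\mu\,\bar\psi\gamma^\mu P_Rf+{\rm h.c.},\qquad g_P=g_D\sin\theta. \tag{2.14}$$

#### 3. Scalars

We expand $\mathcal V_0$ with $\phi=(\phi_1,\phi_2,v_D+\sigma)$, off-diagonal entries $S_{ab}=\chi_{ab}/\sqrt2$, and diagonal fluctuations $\chi_0\,{\rm diag}(2,-1,-1)/\sqrt6+\chi_2\,{\rm diag}(0,1,-1)/\sqrt2$. The dark part of the quadratic potential is

$$\begin{aligned}\mathcal V_0^{(2)}={}&\lambda_\phi v_D^2\sigma^2+\tfrac12(12\lambda_S+\xi)w^2\chi_0^2+\tfrac92\xi w^2(\chi_2^2+\chi_{23}^2)\\&+\frac b2\left[\Big(3w\phi_1+\frac{v_D\chi_{13}}{\sqrt2}\Big)^2+\frac{v_D^2\chi_{23}^2}{2}+v_D^2\Big(\frac{\chi_0}{\sqrt6}+\frac{\chi_2}{\sqrt2}\Big)^2\right].\end{aligned} \tag{2.15}$$

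There are exactly three zero modes, which are the Goldstone bosons. The two physical odd scalars have

$$m_{\eta_1}^2=9\xi w^2+\tfrac12bv_D^2,\qquad m_{\eta_2}^2=b\left(9w^2+\tfrac12v_D^2\right). \tag{2.16}$$

Among the even scalars, $m_\sigma^2=2\lambda_\phi v_D^2$. The other two have squared masses of at least $w^2\min(12\lambda_S+\xi,\,9\xi)$.

The vector $V$ is the lightest odd state when $m_V$ lies below $m_{\eta_1}$, $m_{\eta_2}$ and the singular values of $\mathcal M$. These are open conditions, and section IV gives a point that meets them.

### C. Couplings of the DM to the photon and the Z boson

Parity forbids any mixing of $V$ with the photon or the $Z$ boson. The even vector $V^3$ can mix with them, but the Yang–Mills Lagrangian has no $VVV^3$ vertex. The following argument covers all loop diagrams at once.

For the electromagnetic or weak neutral current, write $\langle V(p',\varepsilon')|J^\mu|V(p,\varepsilon)\rangle=\varepsilon_\alpha\varepsilon'^*_\beta\Gamma^{\mu\alpha\beta}$, with $P=p+p'$ and $q=p'-p$. Up to terms proportional to $q^\mu$, the general decomposition is [17]

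$$\begin{aligned}\Gamma^{\mu\alpha\beta}={}&f_1P^\mu g^{\alpha\beta}+f_2P^\mu q^\alpha q^\beta+f_3(q^\alpha g^{\mu\beta}-q^\beta g^{\mu\alpha})+f_4(q^\alpha g^{\mu\beta}+q^\beta g^{\mu\alpha})\\&+f_5\,\epsilon^{\mu\alpha\beta\rho}P_\rho+f_6\,\epsilon^{\mu\alpha\beta\rho}q_\rho+f_7P^\mu\epsilon^{\alpha\beta\rho\sigma}q_\rho P_\sigma,\end{aligned} \tag{2.17}$$

where the $f_i$ depend on $q^2$. For a self-conjugate boson, crossing symmetry requires invariance under $\alpha\leftrightarrow\beta$, $P\to-P$, $q\to q$. Only the $f_4$ and $f_5$ structures are invariant, as is familiar from the $ZZ\gamma$ vertex [17]. Therefore

$$f_1=f_2=f_3=f_6=f_7=0 \tag{2.18}$$

to all orders. This removes the weak charge, the charge radius, and the dipole and quadrupole moments. In particular it removes the form factors $f_{1,2,3}$ that the kinetic mixing and triangle diagrams generate in Ref. [2].

The remaining terms carry no charge density. In the Breit frame, $P=(2E,\mathbf 0)$ and $q^0=0$, so neither the $f_5$ term nor the $q^\mu$ terms have a time component. Transversality gives $\varepsilon^0=-\mathbf q\cdot\boldsymbol\varepsilon/2E$ and $\varepsilon'^0=\mathbf q\cdot\boldsymbol\varepsilon'/2E$, so the two pieces of the $f_4$ term cancel for $\mu=0$. Coherent scattering by single photon or $Z$ exchange is thus suppressed in amplitude by the DM velocity. For $w\sim v_D$, the transition $V\to V^2$ is far beyond the energy available in the halo.

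### D. Flavour structure and parameter space

The results on stability do not depend on $y'_i$. They also hold for any number of VL triplets, coupled to quarks and charged leptons at once. Flavour-changing processes constrain the couplings, as for any VL fermion, but have no bearing on the DM lifetime.

When $y_S$ and $y_\phi$ are small, the portal observables computed below depend on only three quantities: $m_V$, $M$ (taken real and positive) and $g_P$.

## III. On the origin of the dark parity

### A. Stability in the doublet model

It is useful to establish when the original model needs its imposed symmetry. Collect its scalar doublet in the matrix $\Sigma=(\Phi_D^c,\Phi_D)$. Without the $U(1)$, the general portal for one VL doublet $\Psi$ is $\bar\Psi_L\Sigma Yf_R$. Here $Y$ is a $2\times3$ matrix, whose rows are the couplings $y''_i$ of $\Phi_D^c$ and $y'_i$ of $\Phi_D$. The rest of the renormalisable Lagrangian is invariant under the custodial rotation $\Sigma\to\Sigma U$, with $U\in SU(2)$.

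If $Y$ has rank one, a choice of $U$ removes its first row, and the $U(1)$ of Ref. [2] is accidental. Thus a term $y''$ involving the same single flavour as $y'$ does not by itself destabilise the DM. An analogous observation was made for a different dark lepton sector in Ref. [18].

Gauge invariance, however, allows $Y$ to have rank two. Let $X=v_DY/(\sqrt2M)$, and denote its singular values by $\tan\theta_1$ and $\tan\theta_2$. Neglecting SM masses, the light fields $\hat f_R$ enter the doublet as $\Psi_R=-B\hat f_R$, with $B=X(1+X^\dagger X)^{-1/2}$. A real combination $n_aV^a$, with $|n|=1$, couples to them through the matrix $\frac12g_DB^\dagger(n\cdot\tau)B$.

A chiral coupling $c$ contributes $N_c|c|^2m_V/24\pi$ to the width, where $N_c$ is the number of colours. In a basis where $BB^\dagger={\rm diag}(d_1,d_2)$, with $d_k=\sin^2\theta_k$, the sum over flavours gives

$$\Gamma=\frac{N_cg_D^2m_V}{96\pi}\left[n_3^2(d_1^2+d_2^2)+2(1-n_3^2)d_1d_2\right]\ \ge\ \frac{N_cg_D^2m_V}{48\pi}\sin^2\theta_1\sin^2\theta_2. \tag{3.1}$$

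Every dark vector then decays at tree level. For $m_V\sim1$ TeV, a lifetime longer than the age of the Universe requires

$$g_D\sin\theta_1\sin\theta_2\lesssim5\times10^{-22}. \tag{3.2}$$

This is the accuracy to which the imposed symmetry must hold. The triplet model has no such condition.

### B. Minimality of the triplet portal

Consider any set of dark scalars that are SM singlets, and let $G\subset SU(2)_D$ be the unbroken subgroup. Suppose that an irreducible VL multiplet of dimension $n>1$ mixes with a SM fermion.

*If $G$ acts non-trivially on the dark gauge bosons, then $n\ge3$. If in addition $n=3$, the mixing is renormalisable and no dark vector is massless, then there are at least eight real dark scalars. Equality holds only for a real triplet and a real quintuplet.*

The mixing mass is a non-zero vector in $\mathbb C^n$. It must be invariant under $G$, because the SM fermion is a singlet. An element of $SU(2)$ that fixes a non-zero doublet is the identity. For $n=2$, therefore, $G$ is trivial, whatever the scalar sector.

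For $n=3$, a renormalisable mixing requires a scalar triplet with a non-zero vacuum value. Taking this along the third axis, $G$ consists of elements $e^{i\alpha T_3}$. For $G$ to be finite, another multiplet must have a vacuum value in a component with $T_3=t\neq0$. Invariance then requires $t\alpha\in2\pi\mathbb Z$.

If $|t|\le1$, this forces $\alpha\in2\pi\mathbb Z$, and $G$ acts trivially on the gauge bosons. Hence $|t|\geq3/2$. A multiplet of isospin $3/2$ has eight real components, a real quintuplet has five, and every higher multiplet has at least seven. This proves the statement.

### C. Loop corrections and higher-dimensional operators

Since $R$ belongs to the gauge group, it is respected by every gauge-invariant operator, including any induced by gravity [7]. It remains to check that such corrections do not move the vacuum to one that breaks $R$.

On an even background, the derivative of an $R$-invariant potential with respect to any odd field vanishes. By eq. (2.15), the Hessian is positive on all physical modes. The implicit function theorem, applied to the even fields, then gives a nearby even stationary point for any small correction. That point is stationary in the odd directions too, and it is still a minimum. The parity is therefore exact in this vacuum, and the DM lifetime does not depend on the cutoff.

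## IV. A case study: muon portal with no Higgs mixing

We take $f=\mu$, which allows a comparison with the recent analysis of Ref. [3]. As in Refs. [2,3], we set the Higgs portal couplings to zero. We use the potential (2.8) and take $y_S$ and $y_\phi$ of order $10^{-2}$. The odd fermions then have mass $M$ up to a few per cent, and $y_\phi\neq0$ lets both of them decay to $V\mu$.

### A. Constraints from DM relic density

In the doublet model, annihilation into the neutral dark gauge boson is always open [2]. Here $V^3$ can be much heavier than the DM. If the even scalars are also heavier than $V$, and $m_F>2m_V$, the only two-body channel open at tree level is $VV\to\mu^+\mu^-$. Appendix A gives its $s$-wave cross section,

$$\sigma v=\frac{2N_c\,g_P^4}{9\pi}\,\frac{m_V^2}{(m_V^2+M^2)^2}, \tag{4.1}$$

with $N_c=1$ for the muon.

Self-conjugate DM has the observed abundance for $\langle\sigma v\rangle\simeq2.1\times10^{-26}\,{\rm cm^3/s}=1.8\times10^{-3}\,{\rm TeV}^{-2}$, to an accuracy of about 10% [19]. For $M\ge1.5\,m_V$, co-annihilation with the mediator is negligible. Up to thermal corrections of relative order $T/m_V$, the relic density then fixes

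$$g_P^2\simeq0.16\,\frac{m_V^2+M^2}{m_V\times1\,{\rm TeV}}. \tag{4.2}$$

### B. Constraints from direct detection

The leading interaction with nuclei is photon exchange through a muon loop. It is enhanced by $L=\ln(\Lambda^2/m_\mu^2)\simeq18$, where $\Lambda$ is of order $m_V$ or $M$. Appendix B derives this term for the triplet model (T) and the doublet model (D). In both, $M$ is the mass of the odd mediator and $g_P=g_D\sin\theta$.

Normalised in the same way as the spin-independent cross section per nucleon, the coherent contributions are

$$\sigma_T=\frac{Z^2}{A^2}\frac{\mu_N^2}{\pi}\,\frac23v_\perp^2\,C^2,\qquad\sigma_D=\frac{Z^2}{A^2}\frac{\mu_N^2}{\pi}\left(\frac{2M^2-m_V^2}{4m_V^2}\right)^2C^2,\qquad C=\frac{\alpha L}{6\pi}\frac{g_P^2}{M^2-m_V^2}. \tag{4.3}$$

Here $Z$ and $A$ are the charge and mass number of the nucleus, and $\mu_N$ is the DM–nucleon reduced mass. The velocity $v_\perp$ is the part of the relative velocity transverse to $\mathbf q$. Corrections to the amplitudes are of relative order $1/L$.

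The coupling and the logarithm cancel in the ratio. For halo velocities $v_\perp\le2.7\times10^{-3}$ and $M\geq1.5\,m_V$,

$$\frac{\sigma_T}{\sigma_D}=\frac23v_\perp^2\left(\frac{4m_V^2}{2M^2-m_V^2}\right)^2<7\times10^{-6}. \tag{4.4}$$

We now insert the thermal coupling (4.2) and set $x=M^2/m_V^2\geq9/4$. The amplitude in model T is proportional to $(x+1)/(x-1)\le2.6$. In model D this factor is replaced by $(x+1)(2x-1)/[4(x-1)]\ge9/4$. For xenon and $L=18$,

$$\sigma_T\lesssim8\times10^{-52}\,{\rm cm}^2\left(\frac{1\,{\rm TeV}}{m_V}\right)^2,\qquad\sigma_D\gtrsim1\times10^{-46}\,{\rm cm}^2\left(\frac{1\,{\rm TeV}}{m_V}\right)^2. \tag{4.5}$$

The LZ limit [20] is $2.2\times10^{-48}\,{\rm cm}^2$ at its strongest and a few times $10^{-47}\,{\rm cm}^2$ near 1 TeV. The triplet model lies far below it for all $m_V\gtrsim100$ GeV. A doublet model with the same portal coupling would exceed it for $m_V\lesssim1$ TeV if it made up all the DM. This comparison is at equal number density; the thermal abundance of the doublet model differs because of its additional annihilation channels.

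Scattering on the nuclear magnetic moment is of the same order in velocity as $\sigma_T$, and does not affect this conclusion. Two-photon exchange is of higher order in $\alpha$ and has not been computed.

The Higgs portal need not vanish exactly. The relevant terms are the mixing $\lambda_{H\phi}vv_Dh\sigma$, the coupling $(m_V^2/v_D)\sigma V_\mu V^\mu$, and the Higgs–nucleon coupling $f_Nm_N/v$ with $f_N\simeq0.3$. To first order in the mixing they give

$$\sigma_h=\frac{\mu_N^2}{\pi}\left(\frac{\lambda_{H\phi}f_Nm_Nm_V}{m_h^2m_\sigma^2}\right)^2. \tag{4.6}$$

### C. Combined bounds

As an explicit example, take

$$\begin{gathered}g_D=0.8,\quad v_D=w=1\,{\rm TeV},\quad M=1.2\,{\rm TeV},\quad y'=1.6,\\ \lambda_\phi=1,\quad\lambda_S=\xi=b=\tfrac14.\end{gathered} \tag{4.7}$$

Then $\sin\theta=0.8$ and $g_P=0.64$. The spectrum is given in Table II.

| State | Parity | Mass (TeV) |
|---|---|---|
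| $V$ (DM) | odd | 0.80 |
| two odd fermions | odd | $\simeq1.2$ |
| $\sigma$ | even | 1.41 |
| $\eta_1,\eta_2$ | odd | 1.54 |
| other two scalars | even | $\ge1.5$ |
| $F$ | even | 2.0 |
| $V^3$ | even | 3.39 |
| $V^2$ | odd | 3.49 |

*Table II. Tree-level spectrum for the point (4.7).*

Every state other than $V$ has a tree-level decay. The odd bosons decay to an odd fermion and a muon, $V^3$ to a pair of odd fermions, $F$ to $\sigma\mu$, and the even scalars to $\mu^+\mu^-$. At freeze-out, $T\simeq m_V/25$, both co-annihilation and the channel $VV\to F\bar\mu$ carry a Boltzmann factor of about $e^{-12}$.

The observables at this point are as follows.

- **Relic density.** Eq. (4.1) gives $\sigma v=2.05\times10^{-26}\,{\rm cm^3/s}$, the thermal value within the stated accuracy.
- **Direct detection.** Eq. (4.3) gives $\sigma_T\lesssim1.2\times10^{-51}\,{\rm cm}^2$, compared with $\sigma_D\simeq1.8\times10^{-46}\,{\rm cm}^2$. Eq. (4.6) gives $\sigma_h\simeq6\times10^{-45}\lambda_{H\phi}^2\,{\rm cm}^2$, so $|\lambda_{H\phi}|\lesssim0.05$ is enough to satisfy LZ.
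- **Cosmic microwave background.** Even if all the annihilation energy is deposited, $\sigma v/m_V=2.6\times10^{-29}\,{\rm cm^3\,s^{-1}GeV^{-1}}$. This is below the Planck bound of $3.2\times10^{-28}$ in the same units [21].
- **Colliders.** The odd fermions are well above the bound of about 850 GeV found for a single odd VL muon in Ref. [3]. There are two such states here, and we have not repeated the recast.

## V. Conclusions

We have shown that a fermionic portal to $SU(2)_D$ vector DM can be built without an imposed symmetry or a massless dark photon. With a triplet mediator and real triplet and quintuplet scalars, the general potential preserves a gauge parity in all its vacua, unless $a=b=0$. In an open region of couplings this parity makes a real vector exactly stable, for any flavour structure and any cutoff. Gauge symmetry cannot do this for a doublet mediator, where stability requires the portal couplings to have rank one to the accuracy of eq. (3.2).

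The same vacuum removes the form factors that dominate direct detection in the original framework, for quark and lepton portals alike. For the muon, the portal itself can set the relic density while coherent scattering stays far below current limits. The price is one more VL fermion and four more real scalars than in Ref. [2].

The relic density has been obtained in the $s$-wave approximation, and the scattering rate at leading logarithmic accuracy. We have performed no parameter scan, collider simulation or renormalisation group analysis. For a top portal, the gluonic and spin-dependent amplitudes are not removed by eq. (2.18) and remain to be evaluated in this model.

## Appendix A: Annihilation into SM fermions

At threshold both vectors have momentum $(m_V,\mathbf0)$ and spatial polarisations $\varepsilon_{1,2}$. The massless fermions have momenta $k_{1,2}=(m_V,\pm\mathbf k)$, with $|\mathbf k|=m_V$. In both diagrams the exchanged fermion carries $k=(0,\mathbf k)$, so $k^2=-m_V^2$. Its mass drops out of the numerator by chirality. Up to a phase, and writing $\hat a=a_\mu\gamma^\mu$,

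$$\mathcal A=\frac{g_P^2}{m_V^2+M^2}\,\bar u(k_1)\left(\hat\varepsilon_1\hat k\hat\varepsilon_2+\hat\varepsilon_2\hat k\hat\varepsilon_1\right)P_R\,v(k_2). \tag{A1}$$

For general $y_S$ and $y_\phi$, the factor $(m_V^2+M^2)^{-1}$ is replaced by the 22 element of $(m_V^2+\mathcal M^\dagger\mathcal M)^{-1}$. Scalar exchange in the $s$ channel is proportional to $m_f$ and is neglected.

The bracket in eq. (A1) equals $2[(\varepsilon_1\cdot k)\hat\varepsilon_2+(\varepsilon_2\cdot k)\hat\varepsilon_1-(\varepsilon_1\cdot\varepsilon_2)\hat k]$. The last term vanishes between the spinors, since $k=(k_1-k_2)/2$. The current $j^\mu=\bar u\gamma^\mu P_Rv$ is spatial and orthogonal to $\mathbf k$, with $|\mathbf j|^2=8m_V^2$. Hence

$$\sum_{\rm pol}|\mathcal A|^2=\frac{4g_P^4}{(m_V^2+M^2)^2}\sum_{i,l}|k_ij_l+k_lj_i|^2=\frac{64\,g_P^4m_V^4}{(m_V^2+M^2)^2}. \tag{A2}$$

Averaging over nine polarisation states, summing over colours and using $\sigma v=\overline{|\mathcal A|^2}/(32\pi m_V^2)$ gives eq. (4.1).

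As a check, set $M=m_V$ and $g_P=g'Y_f$, and sum over the SM fermions, for which $\sum N_cY_f^4=95/18$. The result is $95g'^4/(324\pi m_V^2)$, the known cross section of Kaluza–Klein hypercharge DM into fermions [22].

## Appendix B: Lepton loop contribution to direct detection

The term enhanced by $L$ comes from loop momenta far below $m_V$. It follows from the contact interaction between the DM and soft muons, with the muon line closed on a photon [23].

Let $j_R^\mu=\bar f\gamma^\mu P_Rf$, and let $\mathbf S$ be the DM spin operator, with matrix element $-i\boldsymbol\varepsilon'^*\times\boldsymbol\varepsilon$. In the DM rest frame, $\gamma^i\gamma^j=-\delta_{ij}-i\epsilon_{ijk}\Sigma_k$ gives

$$\bar u\,\hat\varepsilon'^*\hat p\,\hat\varepsilon\,P_Ru=m_V\left(j_R^0-\mathbf S\cdot\mathbf j_R\right),\qquad\bar u\,\hat\varepsilon\,\hat p\,\hat\varepsilon'^*P_Ru=m_V\left(j_R^0+\mathbf S\cdot\mathbf j_R\right). \tag{B1}$$

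Here $\Sigma_k$ are the Dirac spin matrices, and $j_R^0$ multiplies the identity in DM spin space.

In the triplet model both orderings occur, with the mediator carrying momentum $p$ and $-p$ respectively. The amplitude is $g_P^2/(M^2-m_V^2)$ times the first expression minus the second. Dividing by $-2m_V$ gives the effective Hamiltonian

$$\mathcal H_T=\frac{g_P^2}{M^2-m_V^2}\,\mathbf S\cdot\mathbf j_R. \tag{B2}$$

The charge density has cancelled, as section II C requires.

In the doublet model, a vector of dark charge $+1$ has only the first ordering, with coupling $g_P/\sqrt2$. It also exchanges the neutral dark boson $V'$, which has mass $m_V$ and couples to the DM with strength $g_D$ and to $f_R$ with strength $-\frac12g_D\sin^2\theta$. The spin-independent part is

$$\mathcal H_D=-\left[\frac{g_P^2}{4(M^2-m_V^2)}+\frac{g_P^2}{2m_V^2}\right]j_R^0=-\frac{g_P^2}{M^2-m_V^2}\,\frac{2M^2-m_V^2}{4m_V^2}\,j_R^0. \tag{B3}$$

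The antiparticle has the opposite sign and the same rate. Spin-dependent terms do not interfere with eq. (B3) after averaging over the DM spin, so they can only increase that rate.

In both models the loop is the QED vacuum polarisation acting on the vector half of $j_R^\mu$. Up to a sign, it makes the replacement

$$j_R^\mu\to\frac12\cdot\frac{\alpha}{3\pi}\,L\,J^\mu_{\rm em}. \tag{B4}$$

For a nucleus, the coherent part of $J^\mu_{\rm em}$ is $Z(1,\mathbf v_\perp)$, up to the sign of $\mathbf v_\perp$ and the usual form factor. The spin average of $(\mathbf S\cdot\mathbf v_\perp)^2$ is $\frac23v_\perp^2$. A contact potential of strength $U$ per nucleon gives $\sigma=\mu_N^2U^2/\pi$, and eq. (4.3) follows.

As a check, the $V'$ term in eq. (B3) corresponds to a kinetic mixing $g_De\sin^2\theta\,L/48\pi^2$. This matches the coefficient of $\ln m_f^2$ in the parameter $\epsilon_{AV}$ of Ref. [2], when the latter is read as including a colour factor of three.
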